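\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Lc{\mathcal L}
\def\ep{\varepsilon}
\def\lla{\langle\!\langle}
\def\rra{\rangle\!\rangle}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title{Periodic environmental gradients of {\it arbitrary} amplitude:\\ minimal speed, uniqueness of fronts, and wakes that never settle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We study a population structured by space and by a trait, whose optimal trait $\ep\theta(x)$ is periodic in space. For small $\ep$ and smooth $\theta$, Alfaro and Peltier constructed pulsating fronts, of undetermined sign, joining a steady state to zero.

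We allow any $\ep$ and any bounded periodic $\theta$ for which the population survives. We prove that positive pulsating fronts exist exactly for the speeds $c\geq c^*$, where $c^*$ is given by linearization. If $|\ep|\,\|\theta\|_\infty\leq1$, the positive steady state is unique, and so is the front of each speed, the minimal one included. This front joins the steady state to zero.

Some bound on the amplitude is necessary. There are smooth gradients with arbitrarily many steady states, and others for which no front, whatever its speed, converges to a steady state.
\end{abstract}

\section{Introduction}

We study the equation
\begin{equation}\label{eq}
\partial_tu=\partial_{xx}u+\partial_{yy}u+u\left(1-A^2(y-\ep\theta(x))^2-\rho_u(t,x)\right),\qquad \rho_u(t,x):=\int_\R u(t,x,y)\,dy,
\end{equation}
where $A>0$, $\ep\in\R$, and $\theta$ is bounded, measurable and $L$-periodic. The unknown is the density of individuals with position $x\in\R$ and trait $y\in\R$. The two diffusions account for dispersal and mutation, and selection favours the trait $\ep\theta(x)$ at position $x$. All individuals living at the same place compete with each other, so \eqref{eq} has no comparison principle. Our aim is to describe the invasion fronts when $\ep$ is {\it not} small.

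\medskip

When the optimal trait is constant, the variables separate and the fronts are described in \cite{BJS}. When it is linear, traveling waves are constructed in \cite{ACR}. The periodic case was taken up by Alfaro and Peltier \cite{AP}. They assume that $A<1$, that $\theta$ has H\"older regularity of order larger than $7/2$, and that $|\ep|$ is below a non-explicit threshold. By the implicit function theorem, they obtain a locally unique steady state and, near each front of the case $\ep=0$, a pulsating front joining this state to zero. They leave open the positivity of the fronts and the question of the minimal speed.

Since then, Boutillon and Rossi \cite{BR} have given a spectral criterion for persistence in periodic models of this type, and Boutillon \cite{Bou} has studied spreading speeds. For finitely many traits, pulsating fronts were constructed in \cite{AG}. The most general result we know is due to Girardin and Nadin \cite{GN}. For non-cooperative KPP systems in space-time periodic media, they identify a critical speed and construct waves with rational speeds above it. These waves stay away from zero behind the front, but their limit there is not identified. Indeed the wake of a KPP system may oscillate, as in the example of \cite{Gir}, where competition depends on the traits. For scalar KPP equations, pulsating fronts are unique \cite{Ham,HR}, but the proofs rest on comparison.

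\medskip

The natural conjecture is that, whenever the population survives, \eqref{eq} has a unique positive steady state, joined to zero by a positive front of each speed $c\geq c^*$. We prove the existence of the fronts in full generality. We prove the whole conjecture, together with uniqueness of the fronts, under an explicit bound on the amplitude. We then show that the conjecture is false without such a bound, although selection is quadratic and competition ignores the traits.

\section{Main results}

Set $g:=\ep\theta$ and $\Lc:=\partial_{xx}+\partial_{yy}+1-A^2(y-g(x))^2$. Let $I$ be the smallest closed interval containing the values of $g$, and let $\omega$ be its length. For $p\in\R$, let $k(p)$ be the principal eigenvalue defined by
\[
\Lc(e^{-px}\phi_p)=k(p)e^{-px}\phi_p,\qquad 0<\phi_p\in L^2((\R/L\mathbb Z)\times\R).
\]
We shall see that
\begin{equation}\label{kbounds}
p^2+1-A-A^2\omega^2\leq k(p)\leq p^2+1-A.
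\end{equation}

Solutions are understood in $W^{1,2}_{q,\rm loc}$ for all $q<\infty$. An {\it entire solution} is a nonnegative solution of \eqref{eq} on $\R^3$ with $u$ and $\rho_u$ bounded. A {\it steady state} is an entire solution independent of $t$. A {\it pulsating front} of speed $c>0$ is a positive entire solution such that
\begin{equation}\label{puls}
u(t+L/c,x+L,y)=u(t,x,y)
\end{equation}
and $\rho_u(t,x)\to0$ as $z:=x-ct\to+\infty$. Relation \eqref{puls} says that $u=\tilde u(x-ct,x,y)$ with $\tilde u$ periodic in its second variable, as in \cite{AP}.

The first statement is in line with \cite{BR} and is included for completeness.

\begin{prop}[Extinction]\label{p:ext}
If $k(0)\leq0$, the only entire solution is $0$.
\end{prop}

From now on $k(0)>0$, which forces $A<1$. Our uniqueness results assume that
\begin{equation}\label{H}
(1+A)\,\omega^2<8.
\end{equation}
This holds as soon as $|\ep|\,\|\theta\|_\infty\leq1$, whatever the period and the regularity of $\theta$.

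\begin{thm}[Steady states]\label{t:steady}
Assume $k(0)>0$. There is a positive steady state $n$, which is $L$-periodic in $x$. If \eqref{H} holds, then $n$ is the only positive steady state, periodic or not, and the only entire solution with $\inf\rho_u>0$.
\end{thm}

\begin{thm}[Pulsating fronts]\label{t:fronts}
Assume $k(0)>0$ and set $c^*:=\min_{p>0}k(p)/p$.
\begin{enumerate}
\item[(i)] A pulsating front of speed $c>0$ exists if and only if $c\geq c^*$. Every front satisfies $\inf_{z\leq0}\rho_u>0$.
\item[(ii)] If \eqref{H} holds, then for each $c\geq c^*$ the front is unique up to a shift in time, and $u(t,x,y)-n(x,y)\to0$ uniformly as $z\to-\infty$.
\end{enumerate}
\end{thm}

By \eqref{kbounds}, the theorem applies when $A<1$ and $\ep$ is small, and $c^*\leq2\sqrt{1-A}$. So every speed of the unperturbed problem is the speed of a unique positive front. We do not revisit the expansions in $\ep$ of \cite{AP}, nor decide whether the particular solutions built there are the positive ones.

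\begin{thm}[Large amplitudes]\label{t:large}
Let $\ep=1$.
\begin{enumerate}
\item[(i)] For every sufficiently small $A>0$ there is a smooth periodic $\theta$ with $k(0)>0$ such that no pulsating front, of any speed, converges locally uniformly as $t\to+\infty$.
\item[(ii)] Let $N\geq2$. For every sufficiently small $A>0$ there is a smooth periodic $\theta$ for which \eqref{eq} has at least $N$ positive steady states with the period of $\theta$.
\end{enumerate}
\end{thm}

In case (i), steady states and fronts both exist, but no front joins a steady state to zero. Thus the front theorem of \cite{AP} cannot hold for all $\ep$, even with a free choice of the speed and of the limiting state. We do not claim that the constant in \eqref{H} is optimal.

\medskip

Section \ref{s:prelim} shows that solutions are mixtures of Gaussians, and derives from this a substitute for the comparison principle. Sections \ref{s:steady} and \ref{s:fronts} prove Theorems \ref{t:steady} and \ref{t:fronts}. Section \ref{s:large} proves Theorem \ref{t:large} by realizing Lotka--Volterra systems inside \eqref{eq}. Section \ref{s:bio} comments on the model. We use freely the Harnack inequality, interior estimates (including those of De Giorgi, Nash and Moser), and the classical fixed point and spectral theorems.

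\section{Preliminaries}\label{s:prelim}

\subsection{Gaussian structure of the solutions}

Quadratic selection preserves Gaussians, a classical fact used for instance in \cite{AC}. We combine it with the description of a population by its ancestral lineages, as in \cite{CHMT}.

A {\it tempered solution} is a nonnegative solution of
\begin{equation}\label{lin}
\partial_tu=\Lc u-q(t,x)u\quad\text{on }\R^3,
\end{equation}
with $q\geq0$ bounded, such that $u+\rho_u\leq Ce^{C(|t|+|x|)}$. It is either zero or positive. Consider the compact family of test functions
\[
\Sigma:=\{\sigma(y)=e^{-\alpha(y-\zeta)^2/2}:\ 0\leq\alpha\leq A,\ \zeta\in I\},
\]
and set $U_u(t,x,\sigma):=\int u(t,x,y)\sigma(y)\,dy$. In particular $U_u(t,x,1)=\rho_u(t,x)$.

Fix $(t,x)$. Let $X$ be the Brownian motion with generator $\partial_{xx}$ started at $x$, with filtration $(\mathcal F_T)$. For a frozen path $X$, let $P_T(y,y')$ be the Feynman--Kac kernel of $\partial_{yy}-A^2(y-g(X_s))^2$, $0\leq s\leq T$. Then
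\begin{equation}\label{FK}
u(t,x,y)=\E\Big[Q_T\int P_T(y,y')u(t-T,X_T,y')\,dy'\Big],\qquad Q_T:=e^{T-\int_0^Tq(t-s,X_s)ds}.
\end{equation}
The function $\kappa e^{-\alpha(y-\zeta)^2/2}$ solves $\partial_sf=\partial_{yy}f-A^2(y-G(s))^2f$ when
\[
\alpha'=2(A^2-\alpha^2),\qquad\alpha\zeta'=2A^2(G-\zeta),\qquad\kappa'/\kappa=-\alpha-A^2(\zeta-G)^2.
\]
This has two consequences. First, for $\sigma\in\Sigma$,
\[
\int\sigma(y)P_T(y,y')\,dy=\kappa^\sigma_T\,\sigma_T(y'),
\]
where $0<\kappa_T^\sigma\leq1$, and $\sigma_T\in\Sigma$ has parameter $\alpha_T\geq A\tanh(2AT)$. Second, $P_T(\cdot,y')$ is a multiple of the Gaussian density with variance $A^{-1}\tanh(2AT)$ and mean
\begin{equation}\label{mean}
\frac{y'+\int_0^T2A\sinh(2A(T-s))g(X_s)\,ds}{\cosh(2AT)}=Z_T+O\big((1+|y'|)e^{-2AT}\big).
\end{equation}
Here, with $z_0$ the midpoint of $I$,
\[
Z_T:=z_0+\int_0^T2Ae^{-2As}(g(X_s)-z_0)\,ds\in I,\qquad Z:=Z_\infty.
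\]
By \eqref{FK} and the Markov property,
\[
M^\sigma_T:=Q_T\,\kappa_T^\sigma\,U_u(t-T,X_T,\sigma_T)
\]
is a martingale with mean $U_u(t,x,\sigma)$. For $u>0$, let $\P^{u,\sigma}$ be the law on continuous paths whose density on each $\mathcal F_T$ is $M_T^\sigma/U_u(t,x,\sigma)$. Finally set $\mathcal N(y):=(A/2\pi)^{1/2}e^{-Ay^2/2}$.

\begin{lem}[Mixtures of Gaussians]\label{l:mix}
A positive tempered solution satisfies
\begin{equation}\label{mix}
u(t,x,y)=\lim_{T\to\infty}\E\big[M^1_T\,\mathcal N(y-Z_T)\big]=\rho_u(t,x)\,\E^{u,1}[\mathcal N(y-Z)].
\end{equation}
The density of $\P^{u,\sigma}$ with respect to $\P^{u,1}$ is proportional to $e^{-\gamma(Z-\zeta)^2/2}$, where $\gamma:=\frac{\alpha A}{\alpha+A}\in[0,A/2]$. Moreover
\begin{equation}\label{rho}
\partial_t\rho_u=\partial_{xx}\rho_u+(b-q)\rho_u,\qquad 1-A-A^2\omega^2\leq b(t,x)\leq1-A.
\end{equation}
\end{lem}

\begin{proof}
Split the integral in \eqref{FK} at $|y'|=e^{AT}$. For $|y'|\leq e^{AT}$, \eqref{mean} shows that the normalized kernel is within $O(e^{-AT})$ of $\mathcal N(\cdot-Z_T)$, in $L^1$ and in $L^\infty$. For $|y'|>e^{AT}$ and large $T$, the mass of the kernel is at most $\exp(-Ae^{2AT}/4)$, which beats the exponential growth of $\rho_u$. This proves \eqref{mix}.

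The same splitting shows that $M_T^\sigma-M_T^1\int\sigma\mathcal N(\cdot-Z_T)\to0$ in $L^1(\P)$. Since
\[
\int\sigma\,\mathcal N(\cdot-Z)=\Big(\frac A{A+\alpha}\Big)^{1/2}e^{-\gamma(Z-\zeta)^2/2},
\]
the second claim follows from the martingale property. Integrating \eqref{lin} in $y$ gives \eqref{rho} with $b=1-A-A^2\,\E^{u,1}[(Z-g(x))^2]$.
\end{proof}

In particular, with $C$ depending only on $A$ and $I$,
\begin{equation}\label{comp}
C^{-1}\rho_u\leq U_u\leq\rho_u,\qquad u\leq C\rho_u\,e^{-Ay^2/4}.
\end{equation}
Hence a sequence of tempered solutions with uniform bounds has a subsequence along which $u$, $\rho_u$ and $U_u$ converge locally uniformly. All limits below are taken in this sense, and translations in $x$ are by multiples of $L$. Comparing \eqref{rho} with the logistic equation shows that positive entire solutions satisfy $\rho_u\leq1-A$.

\subsection{The principal eigenvalues}

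The operators $e^{px}\Lc e^{-px}$ on $L^2((\R/L\mathbb Z)\times\R)$ form an analytic family with compact resolvent, and taking adjoints changes $p$ into $-p$. By the Krein--Rutman theorem, $k(p)$ is algebraically simple and is the only eigenvalue with a positive eigenfunction. So $k$ is even and analytic, and $p\mapsto\phi_p$ can be chosen analytic with values in $H^1$.

Eigenfunctions decay exponentially in $y$, so $e^{k(p)t-px}\phi_p$ is a tempered solution with $q=0$. Integrating the corresponding equation \eqref{rho}, multiplied by $e^{px}$, over a period gives \eqref{kbounds}. By \eqref{comp},
\[
k(p)=\lim_{T\to\infty}T^{-1}\log\E\big[e^T\kappa_T^1e^{-pX_T}\big],
\]
so $k$ is convex by H\"older's inequality. Being analytic and not affine, it is strictly convex.

Assume $k(0)>0$ and $c>0$. The equation $k(p)=cp$ then has no root if $c<c^*$, one positive root $p_c$ if $c=c^*$, and two simple roots $0<p_c<p_c^+$ if $c>c^*$.

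\subsection{Extinction}

\begin{proof}[Proof of Proposition \ref{p:ext}]
Suppose that $S:=\sup U_u/U_{\phi_0}>0$. After replacing $u$ by a limit of translates, the supremum is attained at some $(t,x,\sigma)$. Since $\rho_u>0$,
\[
U_u(t,x,\sigma)=\E M_1^\sigma<S\,\E\big[e\,\kappa_1^\sigma U_{\phi_0}(X_1,\sigma_1)\big]=Se^{k(0)}U_{\phi_0}(x,\sigma).
\]
Hence $k(0)>0$.
\end{proof}

\subsection{A substitute for the comparison principle}

\begin{prop}[Rigidity]\label{p:rigid}
Assume \eqref{H}. Let $u,v$ be positive entire solutions such that $\ell:=\log(U_u/U_v)$ is bounded. Suppose that $\ell(t_j,x_j,\sigma_j)\to0$ whenever $\rho_v(t_j,x_j)\to0$. Then $u=v$.
\end{prop}

\begin{proof}
Set $S:=\sup|\ell|$ and $\delta:=\rho_u-\rho_v$, so that $|\delta|\leq(1-A)S$.

{\it Step 1: $\ell$ depends little on $\sigma$.} On $\mathcal F_T$,
\begin{equation}\label{RN}
\log\frac{d\P^{u,\sigma}}{d\P^{v,\sigma}}=-\int_0^T\delta(t-s,X_s)\,ds+\ell(t-T,X_T,\sigma_T)-\ell(t,x,\sigma).
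\end{equation}
The right-hand side has oscillation at most $2S(1+(1-A)T)$. Interpolate exponentially between the two laws. Along the interpolation, the derivative of an expectation is a covariance, which is at most a quarter of the product of the two oscillations. So, for $F$ measurable with respect to $\mathcal F_T$,
\[
|\E^{u,\sigma}F-\E^{v,\sigma}F|\leq\tfrac12S\,(1+(1-A)T)\operatorname{osc}F.
\]
Now write
\[
\tfrac12(Z-\zeta)^2=\tfrac12(z_0-\zeta)^2+\int_0^\infty2Ae^{-2AT}(Z_T-\zeta)(g(X_T)-z_0)\,dT.
\]
The product $(Z_T-\zeta)(g(X_T)-z_0)$ is $\mathcal F_T$-measurable and has oscillation at most $\omega^2$. By Lemma \ref{l:mix},
\[
|\partial_\gamma\ell|=\tfrac12\big|(\E^{u,\sigma}-\E^{v,\sigma})(Z-\zeta)^2\big|\leq\frac{\omega^2S}2\Big(1+\frac{1-A}{2A}\Big)=\frac{(1+A)\omega^2}{4A}\,S.
\]
Since $\gamma\leq A/2$, we obtain
\begin{equation}\label{contr}
|\ell(t,x,\sigma)-\ell(t,x,1)|\leq\frac{(1+A)\omega^2}8\,S.
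\end{equation}

{\it Step 2: conclusion.} Suppose $S>0$. The hypotheses are symmetric in $u$ and $v$, so we may assume $S=\sup\ell$. Along a maximizing sequence, $\rho_u$ and $\rho_v$ stay away from zero. After passing to limits of translates, $\ell(t,x,\sigma)=S$ at some point. By \eqref{contr} and \eqref{H}, $\ell(t,x,1)>0$, that is $\delta(t,x)>0$. But \eqref{RN} and dominated convergence give, as $T\to0$,
\[
1\leq\E^{v,\sigma}\big[e^{-\int_0^T\delta(t-s,X_s)ds}\big]=1-T\delta(t,x)+o(T),
\]
a contradiction. So $U_u=U_v$, and $u=v$ by \eqref{mix}.
\end{proof}

\section{Existence and uniqueness of steady states}\label{s:steady}

\begin{proof}[Proof of Theorem \ref{t:steady}]
Let $q$ be continuous and $L$-periodic, with $0\leq q\leq1$ and mean $\bar q$. Let $k[q]$ be the periodic principal eigenvalue of $\Lc-q$. Let $n[q]$ be the multiple of its eigenfunction for which $\rho_{n[q]}$ has mean $(k[q]+\bar q)_+$. The map $q\mapsto\min(1,\rho_{n[q]})$ is continuous and compact, so it has a fixed point $q$.

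Here $n:=n[q]\neq0$, since otherwise $q=0$ and $k[q]=k(0)>0$. Thus $k[q]$ is the mean of $\rho_n-q\geq0$. By \eqref{rho}, $\rho_n''\geq A\rho_n$ wherever $\rho_n>1$, so $\rho_n\leq1$. Hence $q=\rho_n$, $k[q]=0$, and $n$ is a steady state.

Assume \eqref{H}. By \eqref{comp} and Proposition \ref{p:rigid}, an entire solution with $\inf\rho_u>0$ equals $n$. It remains to exclude a positive steady state with $\inf\rho_u=0$. By the Harnack inequality for \eqref{rho}, its normalized translates would converge to a positive solution $f$ of $\Lc f=0$ on $\R^2$. Multiplying by $\alpha^2/f$ gives $\iint\alpha\Lc\alpha\leq0$ for all compactly supported $\alpha$. Taking for $\alpha$ a wide cutoff of $\phi_0$ contradicts $k(0)>0$.
\end{proof}

\section{Existence and uniqueness of pulsating fronts}\label{s:fronts}

Throughout this section $k(0)>0$. For a given $c>0$ we write
\[
w_p:=e^{-pz}\phi_p,\qquad\bar\rho(a):=\rho_u(-a/c,0),\qquad u^a(t,x,y):=u(t-a/c,x,y).
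\]
Let $u$ be a tempered solution satisfying \eqref{puls}. Relation \eqref{puls} moves any point forward or backward in time without changing $z$. The parabolic Harnack inequality for \eqref{rho} therefore gives
\begin{equation}\label{harnack}
C^{-1}\bar\rho(a)\leq\rho_u(t,x)\leq C\bar\rho(a)\qquad\text{whenever }|z-a|\leq1.
\end{equation}
The constant is uniform for bounded $q$ and for $c$ in a compact subset of $(0,\infty)$. In particular, the family $u^a/\bar\rho(a)$ is relatively compact.

\subsection{The linear problem and necessary conditions}

The next lemma follows the classical extreme point argument for periodic operators, see \cite{Pin}.

\begin{lem}[Linear pulsating solutions]\label{l:cone}
The cone $\mathcal P_c$ of tempered solutions with $q=0$ satisfying \eqref{puls} is generated by the functions $w_p$ with $k(p)=cp$.
\end{lem}

\begin{proof}
By \eqref{harnack}, the set $\{u\in\mathcal P_c:\bar\rho(0)=1\}$ is convex and compact. Let $u$ be an extreme point. By \eqref{comp} and \eqref{harnack}, $U_{u^a}\leq C_aU_u$. The first formula in \eqref{mix} is linear and monotone in $U$, so $u^a\leq C_au$. By extremality, $u^a$ is a multiple of $u$ for every $a$. Thus $u$ is exponential in $t$, and \eqref{puls} gives $u=e^{-pz}\phi$ with $\phi>0$ periodic. Then $\phi$ is a multiple of $\phi_p$ and $k(p)=cp$. The Krein--Milman theorem concludes.
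\end{proof}

Let $u$ be a front of speed $c$. As $a\to+\infty$, the limits of $u^a/\bar\rho(a)$ are nonzero elements of $\mathcal P_c$. Hence $c\geq c^*$.

Suppose next that $\inf_{a\leq0}\bar\rho(a)=0$. Choose $a_j\to-\infty$ with $\bar\rho(a_j)=\min_{[a_j,0]}\bar\rho\to0$. A limit of $u^{a_j}/\bar\rho(a_j)$ belongs to $\mathcal P_c$ and has $\bar\rho\geq1$ on $[0,\infty)$. This is impossible, since all roots of $k(p)=cp$ are positive. So $\inf_{z\leq0}\rho_u>0$.

\subsection{Construction of the fronts}

{\it The case $c>c^*$.} Let $p:=p_c$, $w:=w_p$ and $K:=1+p^2$. Fix $p'\in(p,\min(p_c^+,2p))$, so that $\nu:=cp'-k(p')>0$. Let $\mathcal Q$ be the set of continuous functions $q(t,x)$ satisfying \eqref{puls} and $0\leq q\leq\min(K,\rho_w)$, with the topology of locally uniform convergence.

For $q\in\mathcal Q$, solve \eqref{lin} with datum $w$ at time $t_0$, and let $t_0\to-\infty$. These solutions decrease to a tempered solution $u_q\leq w$, which satisfies \eqref{puls} and
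\[
\rho_{u_q}(t,x)=\rho_w(t,x)\,\E^{w,1}\big[e^{-\int_0^\infty q(t-s,X_s)ds}\big].
\]
On $\mathcal Q$ we have $q\leq Ce^{-(p'-p)z}$, hence $qU_w\leq CU_{w_{p'}}$. Since $e^{-\nu t}w_{p'}$ solves \eqref{lin} with $q=0$, its martingale gives
\[
\E^{w,1}\Big[\sup_{q\in\mathcal Q}q(t-s,X_s)\Big]\leq Ce^{-\nu s-(p'-p)z}.
\]
It follows that $\rho_{u_q}\geq\rho_w(1-Ce^{-(p'-p)z})$, so $u_q\neq0$. It also follows, by dominated convergence, that $q\mapsto\min(K,\rho_{u_q})$ is continuous. This map sends $\mathcal Q$ into a compact subset of $\mathcal Q$. By the Schauder--Tychonoff theorem it has a fixed point $q$. Set $u:=u_q$.

By \eqref{rho}, $f:=(\rho_u-K)_+$ satisfies $\partial_tf\leq\partial_{xx}f-p^2f$, and $f\leq Ce^{-pz}$. Comparison from time $t-T$ gives $f\leq Ce^{-pz-cpT}$ for every $T$, so $f=0$. Thus $q=\rho_u$, and $u$ is a front.

\medskip

{\it The case $c=c^*$.} There is $\delta>0$ such that an entire solution satisfying \eqref{puls}, with $c\in[c^*,c^*+1]$ and $\bar\rho\leq\delta$ on $\R$, is zero. Otherwise, dividing by $\sup\bar\rho$ and translating would produce a bounded nonzero element of some $\mathcal P_c$.

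Take fronts with speeds decreasing to $c^*$, and shift them so that $\bar\rho(0)=\delta$ and $\bar\rho\leq\delta$ on $[0,\infty)$. A limit $u$ is a positive entire solution satisfying \eqref{puls} with $c=c^*$. By the choice of $\delta$, every limit of $u^a$ as $a\to+\infty$ is zero. So $u$ is a front, and Theorem \ref{t:fronts}(i) is proved.

\subsection{Behavior ahead of the front}

The scalar version of the next lemma is due to Hamel \cite{Ham}. We use an integral identity, in the spirit of Laplace transform proofs.

\begin{lem}[Leading edge]\label{l:edge}
Let $u$ be a front of speed $c$, and let $m$ be the multiplicity of $p_c$ as a zero of $k(p)-cp$. There is $C_u>0$ such that $U_u\sim C_u\,z^{m-1}U_{w_{p_c}}$ as $z\to+\infty$, uniformly in $x$ and $\sigma$.
\end{lem}

\begin{proof}
Let $\lla\cdot\rra$ denote the integral over $\R_t\times(0,L)_x\times\R_y$. Fix a smooth nonincreasing $\chi=\chi(z)$, equal to $1$ for $z\leq0$ and to $0$ for $z\geq1$. Set
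\[
J_p[f]:=\lla f\,\big((\chi''-c\chi')w_{-p}+2\chi'\partial_xw_{-p}\big)\rra.
\]
This is analytic in $p$ and involves $f$ only on $0\leq z\leq1$. So $J_p$ and its derivatives in $p$ are continuous under our limits. We have $(\partial_t+\Lc)w_{-p}=(k(p)-cp)w_{-p}$, and boundary terms in $x$ cancel by \eqref{puls}. Testing \eqref{eq} against $\chi(z-a)w_{-p}$ therefore gives, for $p>0$,
\begin{equation}\label{flux}
J_p[u^a]=e^{-pa}\lla(\rho_u+cp-k(p))\,u\,\chi(z-a)\,w_{-p}\rra.
\end{equation}
If $k(r)=cr$, the same computation for $w_r$ gives
\begin{equation}\label{flux2}
J_p[w_r]=\frac{cp-k(p)}{p-r}\,H_r(p),\qquad H_r(p):=\frac1c\int|\chi'|e^{(p-r)z}dz\iint\phi_r\phi_{-p}>0.
\end{equation}
This holds for $p>r$, and then for all $p$ by analyticity.

If $c>c^*$, take $p=p_c^+$. Then $J_p[u^a]>0$, $J_p[w_{p_c}]=0$ and $J_p[w_{p_c^+}]<0$. By Lemma \ref{l:cone}, for any $c\geq c^*$, the family $u^a/\bar\rho(a)$ thus converges as $a\to+\infty$ to a positive multiple of $w_{p_c}$. In particular $\bar\rho(a)=e^{-p_ca+o(a)}$. Hence $\lla\rho_uu\,w_{-p}\rra$ converges for $p$ near $p_c$, together with its derivatives in $p$.

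Differentiate \eqref{flux} $m-1$ times at $p=p_c$. The term containing $cp-k(p)$ disappears, and the right-hand side is equivalent to
\[
(-a)^{m-1}e^{-p_ca}\lla\rho_uu\,w_{-p_c}\rra.
\]
By \eqref{flux2}, the left-hand side is equivalent to a nonzero constant times $\bar\rho(a)$. So $\bar\rho(a)\sim Ca^{m-1}e^{-p_ca}$ with $C>0$, which proves the lemma.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{t:fronts}}

Assume \eqref{H}, and let $u,v$ be fronts with the same speed. After a shift in time, $C_u=C_v$, so $\ell=\log(U_u/U_v)\to0$ as $z\to+\infty$. On each region $\{z\leq a\}$, both $\rho_u$ and $\rho_v$ are bounded away from zero. Proposition \ref{p:rigid} applies and gives $u=v$.

Every limit of $u^a$ as $a\to-\infty$ is an entire solution with $\inf\rho>0$, hence equals $n$. By \eqref{puls} and \eqref{comp}, $u-n\to0$ uniformly as $z\to-\infty$. \qed

\section{Construction of large gradients with complex dynamics}\label{s:large}

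We show that a rapidly oscillating optimal trait can imitate an arbitrary growth rate. We then choose a growth rate with several wells in $y$, whose inhabitants compete as in a prescribed Lotka--Volterra system. Prescribing dynamics through the eigenfunctions of a potential is an idea from Pol\'a\v cik's realization method \cite{Pol}. The correctors are those of periodic homogenization \cite{BLP}.

Let $\T:=\R/2\pi\mathbb Z$. For $\Lambda,K>0$ and $\Theta\in C^\infty(\T)$, consider
\begin{equation}\label{resc}
\partial_tu=\Lc u-\rho_uu,\qquad\Lc:=\Delta+\Lambda-K(y-\Theta(x))^2.
\end{equation}
The function $\Lambda^{-3/2}u(t/\Lambda,x/\sqrt\Lambda,y/\sqrt\Lambda)$ solves \eqref{eq} with $A=\sqrt K/\Lambda$ and $g=\sqrt\Lambda\,\Theta(\cdot/\sqrt\Lambda)$. So we may work with \eqref{resc}, to which $k$, $c^*$ and $p_c$ now refer. Apart from these, the notation of this section is independent of the previous ones.

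\subsection{Imitating an arbitrary growth rate}

\begin{lem}[Universality]\label{l:univ}
Let $V\in C^\infty(\T\times\R)$ equal $-4$ for large $|y|$, and let $\delta,Y>0$. There are $K,\Lambda_0>0$ with the following property. For every $\Lambda\geq\Lambda_0$, there are $\Theta\in C^\infty(\T)$ and $w\in C^\infty(\T\times\R)$ such that $|w|\leq\delta(1+|y|)$, $|\partial_yw|\leq\delta$, and $W:=e^{-w}\Lc e^w$ satisfies
\[
W\leq V+\delta\ \text{ on }\T\times\R,\qquad W\geq V-\delta\ \text{ for }|y|\leq Y.
\]
\end{lem}

\begin{proof}
Fix $\kappa>0$ with $\kappa Y^2\leq\delta/4$, and fix $\sigma>0$ small compared with $\delta$.

{\it Step 1: sums of exponentials.} For $b\in C_c^\infty(-1,1)$, let
\[
Bb(y):=\int b(s)e^{2\sigma ys}ds\Big/\int_{-1}^1e^{2\sigma ys}ds.
\]
The range of $B$ is dense in $C_0(\R)$. Indeed, let a finite measure annihilate it, and let $\mu$ be this measure divided by the denominator above. Then $s\mapsto\int e^{2\sigma ys}\mu(dy)$ is holomorphic for $|\Re s|<1$ and vanishes on $(-1,1)$. So the Fourier transform of $\mu$ vanishes. Using a partition of unity in $x$, we find $b\in C_c^\infty(\T\times(-1,1))$ with $|Bb-4-V|\leq\sigma$ on $\T\times\R$.

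Choose $Y_1\geq Y$ such that $V=-4$ and $\kappa y^2\geq2\sup|b|$ for $|y|\geq Y_1$. Fix a cutoff $f\in C_c^\infty(\R;[0,1])$ equal to $1$ on $[-Y_1,Y_1]$.

{\it Step 2: a growth rate quadratic in $y$.} Let $\eta>0$ be small, with $\pi/(2\eta)$ an integer. Mollify the $4$-periodic triangular wave with slopes $\pm1$ and range $[-1,1]$. We get a smooth $\gamma$, within $\eta$ of this wave, with $|\gamma|,|\gamma'|\leq1$ and $\int_0^4(1-\gamma'^2)\leq\eta^3$. Set
\[
G(x):=\sigma\gamma(x/\eta),\qquad K:=\sigma^2\eta^{-2}+\kappa,\qquad\tilde V:=b(x,\gamma(x/\eta))-4-yG''-Ky^2.
\]
Then $\tilde V+\Delta(yG)+|\nabla(yG)|^2=G^2-\kappa y^2+S(x,x/\eta,y)$, where
\[
S(x,\xi,y):=b(x,\gamma(\xi))-4-\sigma^2\eta^{-2}(1-\gamma'(\xi)^2)y^2.
\]
Let $\bar S(x,y)$ be the average of $S$ in $\xi$ with weight $e^{2\sigma y\gamma(\xi)}$. On the support of $f$, $|\bar S-V|\leq\sigma+o(1)$ as $\eta\to0$. Let $\chi(x,\xi,y)$ be the solution, periodic in $\xi$ and vanishing at $\xi=0$, of
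\[
\partial_{\xi\xi}\chi+2\sigma y\gamma'\partial_\xi\chi=\bar S-S.
\]
On the support of $f$, the function $S$ and its derivatives in $(x,y)$ are bounded in $L^1(d\xi)$, uniformly in $\eta$. Integrating the equation, we see that $\chi$, $\partial_\xi\chi$ and their derivatives in $(x,y)$ are uniformly bounded there. With $\tilde w:=yG+\eta^2f(y)\chi(x,x/\eta,y)$, we obtain
\[
\tilde W:=\tilde V+\Delta\tilde w+|\nabla\tilde w|^2=G^2-\kappa y^2+f\bar S+(1-f)S+O(\eta).
\]
Fix $\eta$ small. Then $\tilde W\leq V-\kappa y^2/2+\delta/2$ everywhere, and $\tilde W\geq V-3\delta/4$ for $|y|\leq Y$.

{\it Step 3: a constant maximal growth rate.} Write $\tilde V=\beta(x)-K(y-\mu(x))^2$ and take $\Lambda_0>\max\beta$. For $\Lambda\geq\Lambda_0$ and an integer $j$, set $a:=\sqrt{2(\Lambda-\beta)/K}$ and $\Theta:=\mu+a\cos jx$. Then
\[
\Lambda-K(y-\Theta)^2=\tilde V+e_j,\qquad e_j:=2K(y-\mu)a\cos jx-(\Lambda-\beta)\cos2jx.
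\]
We have $|e_j|\leq C(1+|y|)$ with $C$ independent of $j$. Take a cutoff $\tilde f(y)$, equal to $1$ where $|y|\leq Y$ or $C(1+|y|)\geq\kappa y^2/2$. Set
\[
w:=\tilde w+j^{-2}\tilde f(y)\big(2K(y-\mu)a\cos jx-\tfrac14(\Lambda-\beta)\cos2jx\big).
\]
Then $W=\tilde W+(1-\tilde f)e_j+O(1/j)$. All the claims hold for $j$ large.
\end{proof}

\subsection{A growth rate with $N$ wells}

Let $\psi>0$ be smooth on $\T\times\R$, with $\iint\psi^2=1$. Assume that $\psi$ is a constant multiple of $e^{-2|y|}$ for $|y|\geq Y_0-1$. For $1\leq i,j\leq N$, set
\[
\psi_i(x,y):=\psi\Big(x-\frac{2\pi i}N,y\Big),\quad V_i:=-\frac{\Delta\psi_i}{\psi_i},\quad G_j:=\int\psi_j\,dy,\quad M_{ij}:=\iint\psi_i^2G_j.
\]
The matrix $M$ is circulant, and it can be made arbitrarily close to any positive circulant matrix. To see this, take $0\leq\beta\in C_c^\infty(\R)$ with $\int\beta=\int\beta^2=1$, and take smooth $F,G>0$ on $\T$ with $\int F=1$. The function $(F/G)\beta(yF/G^2)$ has integral $G$ in $y$, and its square has integral $F$. Add a small positive function with the required tails, and normalize. If $F$ is concentrated near $0$, then $M_{ij}$ is close to $G(2\pi(i-j)/N)$.

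Since $V_i=-4$ for large $|y|$, the top of the spectrum of $\Delta+V_i$ on $\T\times\R$ is the simple isolated eigenvalue $0$. By the Fredholm alternative, there is $\chi_i$ with $\psi_i\chi_i\in L^2$ and
\[
(\Delta+V_i)(\psi_i\chi_i)=-2\partial_x\psi_i,\qquad\text{that is}\quad\nabla\cdot\big(\psi_i^2\nabla(x+\chi_i)\big)=0.
\]
Fourier series in the region $|y|\geq Y_0-1$ show that $\chi_i$ and $\nabla\chi_i$ are bounded. The effective diffusivity
\[
D:=\iint\psi_i^2|\nabla(x+\chi_i)|^2=\iint\psi_i\big(\psi_i+2\partial_x(\psi_i\chi_i)\big)>0
\]
does not depend on $i$. It is the minimum of $\iint\psi_i^2|\nabla(x+\chi)|^2$ over periodic $\chi$.

Fix rates $r_i\in[1,2]$. For small $\tau>0$ and $R\geq1/\tau$, set $y_i:=iR$ and
\[
V:=-4+\sum_i\Big[V_i(x,y-y_i)+4+\tau r_i\,\vartheta\Big(\frac{y-y_i}R\Big)\Big],
\]
where $\vartheta\in C_c^\infty((-\frac12,\frac12);[0,1])$ equals $1$ on $[-\frac13,\frac13]$. Apply Lemma \ref{l:univ} with $\delta=R^{-3}$ and $Y=(N+1)R$. Any of the resulting equations \eqref{resc} is called a {\it $(\tau,R)$-model}. For fixed $(\tau,R)$, these models realize all small values of $A$. All estimates below are uniform over them.

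We call $\mathcal C_i:=\{|y-y_i|\leq Y_0\}$ the {\it cores}, and we set $d(y):=\min_i|y-y_i|$. Then
\begin{equation}\label{Wprop}
\begin{gathered}
w=O(R^{-2})\ \text{ and }\ W=V_i(x,y-y_i)+\tau r_i+O(R^{-3})\quad\text{for }|y-y_i|\leq R/3,\\
W\leq-3\quad\text{outside the cores}.
\end{gathered}
\end{equation}
If $u$ is an entire solution, then $v:=e^{-w}u$ solves
\begin{equation}\label{veq}
e^{2w}\partial_tv=\nabla\cdot(e^{2w}\nabla v)+(W-\rho_u)e^{2w}v.
\end{equation}
Outside the cores, $\Phi:=e^w\sum_ie^{-|y-y_i|}$ satisfies $\Lc\Phi\leq-\Phi$, and $u/\Phi$ is bounded by \eqref{comp}. If $S$ is the supremum of $v$ over the cores, the maximum principle gives
\begin{equation}\label{tail}
v\leq CSe^{-d(y)},\qquad u\leq CSe^{-d(y)/2}.
\end{equation}
The same bounds hold for periodic positive eigenfunctions solving $\Lc u=q(x)u$ with $q\geq0$.

Let $\vartheta_i(y)$ be a cutoff supported in $|y-y_i|\leq R/3$, equal to $1$ for $|y-y_i|\leq R/4$, with $|\vartheta_i'|\leq C/R$. Set $\alpha_i:=\vartheta_ie^w\psi_i(x,y-y_i)$. Part (a) below is a version of Holland's inequality \cite{Hol}. Norms are those of $L^2(\T\times\R)$.

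\begin{lem}[Quadratic estimates]\label{l:quad}
Let $\phi>0$ be periodic with Gaussian decay in $y$. Suppose that $\Lc(e^{-px}\phi)=q\,e^{-px}\phi$, with $p\geq0$ and $q=q(x,y)$ bounded. As $\tau\to0$:
\begin{enumerate}
\item[(a)] $\iint q\alpha_i^2\geq\tau r_i+Dp^2-o(\tau+p^2)$.
\item[(b)] If $q\geq0$ and $p=O(\sqrt\tau)$, then $f_i:=\vartheta_i\,e^{p\chi_i(x,y-y_i)}\phi$ satisfies
\[
\iint(q-\tau r_i-Dp^2)f_i^2\leq o(\tau)\|\phi\|^2,\qquad\text{and}\qquad\|\phi\|^2\leq C\sum_i\iint_{\mathcal C_i}\phi^2.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Set $F:=e^{-px}\phi$. For $f=e^wv$, let
\[
\mathcal E(f):=\iint f\Lc f=\iint e^{2w}(Wv^2-|\nabla v|^2).
\]

(a) Multiplying the equation by $\alpha_i^2/F$ gives
\[
\iint q\alpha_i^2=\mathcal E(\alpha_i)+\iint\alpha_i^2|\nabla\log(F/\alpha_i)|^2.
\]
By \eqref{Wprop}, $\mathcal E(\alpha_i)=\tau r_i+O(R^{-2})$. On a strip $|y-y_i|\leq Y_1$, the function $\log(F/\alpha_i)$ is $-px$ plus a periodic function. So the last integral is at least $(1-o(1))p^2D_{Y_1}$, where $D_{Y_1}$ is the minimum defining $D$, restricted to this strip. By weak lower semicontinuity, $D_{Y_1}\to D$ as $Y_1\to\infty$.

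(b) Write $f_i=\mu F$ with $\mu:=\vartheta_ie^{p(x+\chi_i)}$. Multiplying the equation by $\mu^2F$ gives
\[
\iint qf_i^2=\mathcal E(f_i)+\iint|\nabla\mu|^2F^2\leq\mathcal E(f_i)+p^2\iint|\nabla(x+\chi_i)|^2f_i^2+O(\tau^{3/2})\|\phi\|^2.
\]
By first order perturbation, the top of the spectrum of $\Delta+V_i+p^2|\nabla(x+\chi_i)|^2$ is $Dp^2+O(p^4)$. Together with \eqref{Wprop}, this proves the first bound. The second follows from \eqref{Wprop} and
\[
0\leq\iint q\phi^2=\mathcal E(\phi)+p^2\|\phi\|^2\leq\iint(W+p^2)\phi^2.\qedhere
\]
\end{proof}

In particular, (a) applied to $\phi_p$ gives
\begin{equation}\label{klow}
k(p)\geq\tau r_1+Dp^2-o(\tau+p^2).
\end{equation}
Hence $k(0)>0$ and $(c^*)^2\geq(4Dr_1-o(1))\tau$.

\subsection{Reduction to a Lotka--Volterra system}

\begin{lem}[Reduction]\label{l:red}
One can choose $R=R(\tau)\geq1/\tau$ so that the following holds. Let $u$ be entire solutions of $(\tau,R(\tau))$-models, along a sequence $\tau\to0$. Then $u\leq C\tau e^{-d(y)/2}$, and along a subsequence
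\[
\tau^{-1}u(t,x,y)-\sum_im_i(\tau t,\sqrt\tau x)\,\psi_i(x,y-y_i)\to0,
\]
uniformly for $y\in\R$ and $(\tau t,\sqrt\tau x)$ in compact sets. Here $m$ is a bounded nonnegative solution on $\R^2$ of
\begin{equation}\label{LV}
\partial_sm_i=D\partial_{\xi\xi}m_i+m_i\big(r_i-(Mm)_i\big).
\end{equation}
\end{lem}

\begin{proof}
{\it Step 1: the number $S$ in \eqref{tail} is bounded.} Near the cores, $v$ is a subsolution of \eqref{veq} with $\rho_u$ removed, and the coefficients of that equation are uniformly controlled. By Moser's local bound, $\int_Qv\geq S/C$ for some cube $Q$ of fixed size meeting a core. The Cauchy--Schwarz inequality then gives $\int_Q\rho_uv\geq S^2/C$. On the other hand, testing \eqref{veq} with a cutoff and using Caccioppoli's inequality gives $\int_Q\rho_uv\leq CS$. So $S\leq C$.

{\it Step 2: choice of $R$.} Fix $\tau$ and let $R\to\infty$. By \eqref{Wprop}, \eqref{tail} and the De Giorgi--Nash--Moser estimates, the functions $v(t,x,y_i+y)$ converge along subsequences to a solution of
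\begin{equation}\label{wells}
\partial_tv_i=\Delta v_i+(V_i+\tau r_i-\rho)v_i,\qquad\rho=\sum_j\int v_j\,dy,\qquad0\leq v_i\leq Ce^{-|y|}.
\end{equation}
We can therefore choose $R(\tau)$ with the following property. Each entire solution of each $(\tau,R(\tau))$-model is within $\tau^2$ of $\sum_iv_i(t,x,y-y_i)$ on $\{|t|,|x|\leq\tau^{-2}\}$, for some solution of \eqref{wells}. It remains to study \eqref{wells} as $\tau\to0$.

{\it Step 3: $v_i\leq C\tau e^{-|y|}$.} The functions $h_i:=v_i/(\tau\psi_i)$ solve
\begin{equation}\label{heq}
\partial_th_i=\mathcal G_ih_i+(\tau r_i-\rho)h_i,\qquad\mathcal G_i:=\psi_i^{-2}\nabla\cdot(\psi_i^2\nabla).
\end{equation}
Let $\beta(y)\geq1$ be smooth and equal to $e^{|y|}$ for $|y|\geq Y_0$, and set $\varpi:=1+\tau\beta$. For $|y|\geq Y_0$ we have $\mathcal G_i\beta=-3\beta$, so $(\mathcal G_i+\tau r_i)\varpi\leq-\tau\varpi/2$. By the maximum principle, the finite number $H:=\max_i\sup h_i/\varpi$ is also the supremum over $|y|\leq Y_0$.

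After passing to a limit of translates, $H$ is attained at some $(t,x,y)$ with $|y|\leq Y_0$. If $H>0$, then \eqref{heq} gives $\rho(t,x)\leq C\tau$. Since $\rho$ is bounded, interior gradient estimates give $\rho(t,x)\geq\tau H/C$. Thus $H\leq C$, which proves the claim. By Step 2 applied to translates, and by \eqref{tail}, we also get $u\leq C\tau e^{-d/2}$.

{\it Step 4: compactness.} We now have $h_i\leq Ce^{|y|}$ and $\rho\leq C\tau$. Let $\zeta$ be a test function of the slow variables $(s,\xi)=(\tau t,\sqrt\tau x)$. Multiplying \eqref{heq} by $\zeta^2\psi_i^2h_i$ gives
\[
\iiint\zeta^2\psi_i^2|\nabla h_i|^2\leq C\tau^{-1/2}.
\]
Multiplying by $\zeta^2\psi_i^2\partial_th_i$, and using this bound with a larger cutoff, gives
\[
\iiint\zeta^2\psi_i^2|\partial_th_i|^2+\sup_t\iint\zeta^2\psi_i^2|\nabla h_i|^2\leq C\tau^{1/2}.
\]
So $\bar h_i:=\int_0^1h_i\,dy$ is locally bounded in $L^\infty_sH^1_\xi\cap H^1_sL^2_\xi$. It is therefore equicontinuous in $(s,\xi)$, and converges along a subsequence to some $m_i$. The same estimate, with equicontinuity at the unit scale, shows that $h_i-\bar h_i\to0$ uniformly for bounded $(s,\xi,y)$. The tail bounds take care of large $|y|$.

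{\it Step 5: the limit equation.} Test \eqref{wells} against $\psi_i(\zeta+\chi_i\partial_x\zeta)$. The image of this function under $\partial_t+\Delta+V_i$ is
\[
\psi_i\,\partial_t\zeta+\big(\psi_i+2\partial_x(\psi_i\chi_i)\big)\partial_{xx}\zeta+O(\tau^{3/2})\psi_i.
\]
Averaging the periodic coefficients yields the weak form of \eqref{LV}.
\end{proof}

From now on $R=R(\tau)$.

\subsection{Three species in cyclic competition}

Take $N=3$ and $r=(1+\eta,1,1)$ with $0\leq\eta\leq1$. Choose $M$ close to the circulant matrix with first row $(1,\frac12,\frac52)$, which is of May--Leonard type \cite{ML}. For $\eta=0$, the positive equilibrium is $a^*=a(1,1,1)$ with $a$ close to $\frac14$. The eigenvalues of $-aM$ are $-1$, $\mu$ and $\bar\mu$, with $\mu$ close to $(1+2\sqrt3\,i)/8$. In particular
\begin{equation}\label{mu}
\Re\mu>\tfrac14(\Im\mu)^2.
\end{equation}
Waves $m(s-\xi/\tilde c)$ of \eqref{LV} satisfy
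\begin{equation}\label{ODE}
m_i'-\nu m_i''=F_i(m):=m_i\big(r_i-(Mm)_i\big),
\end{equation}
where $\nu=D/\tilde c^2$. We call {\it profile} a bounded nonnegative solution of \eqref{ODE} on $\R$ with $0\leq\nu\leq\frac14$, and we write $|m|:=\max_i|m_i|$.

\begin{lem}[Profiles]\label{l:ode}
There are $\delta_0\in(0,a/2)$ and $\delta_1,T>0$ such that, for all small $\eta$:
\begin{enumerate}
\item[(a)] A profile with $|m|\leq\delta_1$ on a half-line $[s_0,\infty)$ is zero. No profile has $|m(0)|=\delta_1$ and $|m|\leq\delta_1$ on $[0,T]$.
\item[(b)] If a profile satisfies $|m-a^*|\leq\delta_0$ on $[0,\infty)$, with equality at $0$, then $|m|<\delta_1$ on some closed interval of length $T$.
\item[(c)] A constant profile with $(Mm)_i\geq r_i$ for all $i$ satisfies $|m-a^*|\leq\delta_0/2$.
\end{enumerate}
\end{lem}

\begin{proof}
Profiles satisfy $m_i\leq r_i/M_{ii}$, by the maximum principle, and
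\begin{equation}\label{int}
m_i'(s)=\int_0^\infty e^{-s'}F_i(m(s+\nu s'))\,ds'.
\end{equation}
So the set of profiles, over all $\nu$ and $\eta$, is compact for locally uniform convergence.

(a) Choose $\delta_1<a/2$ such that $F_i(m)\geq m_i/2$ for $|m|\leq\delta_1$. By \eqref{int}, on the half-line $m_i$ is nondecreasing and $m_i'\geq m_i/2$. Being bounded, $m$ vanishes there, hence everywhere. The existence of $T$ follows by compactness.

(b) By compactness it suffices to treat $\eta=0$. Let $Z:=\sum_lm_le^{2\pi il/3}$, which vanishes exactly on the diagonal. The map $F$ preserves the diagonal. So, up to conjugating $\mu$,
\[
Z'-\nu Z''-\mu Z=O(\delta_0|Z|)\quad\text{on }[0,\infty).
\]
For $0<\nu\leq\frac14$, the polynomial $\nu\lambda^2-\lambda+\mu$ has no imaginary root, by \eqref{mu}. As $\nu\to0$, its roots satisfy $\lambda_1\to\mu$ and $\nu\lambda_2\to1$. So both roots always have positive real part, and $\nu\Re\lambda_1\Re\lambda_2$ is bounded below. Integrating twice from $+\infty$, or once if $\nu=0$, gives
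\[
\sup_{[0,\infty)}|Z|\leq C\delta_0\sup_{[0,\infty)}|Z|.
\]
For $\delta_0$ small, $Z=0$ on $[0,\infty)$, and then on $\R$ by uniqueness for \eqref{ODE}. Thus $m=fa^*$ with $f'-\nu f''=f(1-f)$ and $f\not\equiv1$. The maximum principle gives $f\leq1$. By \eqref{int}, $f$ is nondecreasing, so $f(-\infty)=0$.

(c) Again it suffices to treat $\eta=0$. Clearly $m\neq0$. If only $m_i$ is positive, then $(Mm)_j<1$ for the index $j$ with $M_{ji}<M_{ii}$. If exactly two components are positive, their two equations are incompatible, because one of the two off-diagonal coefficients is below $M_{ii}$ and the other is above. So $m$ is positive, and $m=a^*$ since $M$ is invertible.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{t:large}}

\begin{proof}[Proof of (i)]
Fix $\eta>0$ as in Lemma \ref{l:ode}. We show that all models with small $\tau$ have the required property. Suppose instead that, along a sequence $\tau\to0$, some model has a front $u$, of speed $c$, that converges as $t\to+\infty$. By \eqref{puls} and Theorem \ref{t:fronts}(i), the limit is a positive periodic steady state. Set
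\[
\nu_\tau:=\frac{D\tau}{c^2},\qquad m^\tau_i(s):=\frac{u(s/\tau,0,y_i)}{\tau\psi_i(0,0)}.
\]
By \eqref{klow}, $\nu_\tau\leq(1+o(1))/(4(1+\eta))$. By Lemma \ref{l:red} and \eqref{puls}, any sequence of translates of $m^\tau$ has a subsequence converging to a profile. Moreover
\begin{equation}\label{rhom}
\rho_u(s/\tau,x)\leq\tau\big(C|m^\tau(s)|+o(1)\big)\quad\text{uniformly for }s\in\R,\ x\in[0,2\pi].
\end{equation}

{\it Step 1: the population is small before it approaches the steady state.} Apply Lemma \ref{l:red} and Lemma \ref{l:quad}(a), with $p=0$, to the limiting steady state. They show that the limits of $m^\tau(+\infty)$ are constant profiles with $(Mm)_i\geq r_i$. So $|m^\tau(+\infty)-a^*|<\delta_0$ for small $\tau$, while $m^\tau(-\infty)=0$. Shift time so that $|m^\tau-a^*|\leq\delta_0$ on $[0,\infty)$, with equality at $0$.

By Lemma \ref{l:ode}(b), along a subsequence, $|m^\tau|<\delta_1$ on a fixed interval of length $T$. Then $|m^\tau|<\delta_1$ at all earlier times. Otherwise, translating to the last earlier time where $|m^\tau|=\delta_1$ would contradict the second part of Lemma \ref{l:ode}(a). The first part of Lemma \ref{l:ode}(a) now gives
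\begin{equation}\label{small}
\lim_{T_1\to\infty}\ \limsup_{\tau\to0}\ \sup_{s\leq-T_1}|m^\tau(s)|=0.
\end{equation}

{\it Step 2: a Laplace transform.} Let $\lambda\in[1,3]$ be the smaller root of $\lambda-\nu_\tau\lambda^2=1+\eta/2$. Set $p:=\lambda\tau/c$, so that $Dp^2=\nu_\tau\lambda^2\tau$. By \eqref{klow}, $k(p')>cp'$ for $0\leq p'\leq p$, and hence $p<p_c$. By Lemma \ref{l:edge} and \eqref{puls}, the function
\[
\phi(x,y):=e^{px}\int_\R u(t,x,y)e^{-\lambda\tau t}\,dt
\]
is finite and periodic, with Gaussian decay in $y$. It satisfies
\[
\Lc(e^{-px}\phi)=(\lambda\tau+\hat q)\,e^{-px}\phi,\qquad\hat q:=\frac{\int\rho_uu\,e^{-\lambda\tau t}dt}{\int u\,e^{-\lambda\tau t}dt}\in[0,C\tau].
\]
For $i=2,3$ we have $\lambda\tau-\tau r_i-Dp^2=\eta\tau/2$. So Lemma \ref{l:quad}(b) gives
\[
\iint_{\mathcal C_2\cup\,\mathcal C_3}\phi^2=o(\|\phi\|^2),\qquad\|\phi\|^2\leq C\iint_{\mathcal C_1}\phi^2.
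\]
But $m_2^\tau\geq a/2$ on $[0,\infty)$, so $\phi(0,y_2)\geq1/C$. The Harnack inequality for $e^{-w-px}\phi$ shows first that $\iint_{\mathcal C_2}\phi^2\geq1/C$, so that $\|\phi\|\to\infty$. It then shows that $\phi\to\infty$ uniformly on each strip $|y-y_1|\leq Y_1$.

{\it Step 3: the contradiction.} For $x\in[0,2\pi]$, split the numerator of $\hat q$ at $t=-T_1/\tau$. Using \eqref{rhom} and the bounds $u,\rho_u\leq C\tau$, we get
\[
\hat q/\tau\leq C\sup_{s\leq-T_1}|m^\tau(s)|+o(1)+Ce^{3T_1}/\phi.
\]
By \eqref{small}, $\hat q/\tau\to0$ uniformly on each strip $|y-y_1|\leq Y_1$. Hence $\iint\hat q\,\alpha_1^2=o(\tau)$. However, Lemma \ref{l:quad}(a) gives
\[
\iint\hat q\,\alpha_1^2\geq\tau\big(1+\eta+\nu_\tau\lambda^2-\lambda-o(1)\big)=\tau\big(\eta/2-o(1)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of (ii)]
Take $r_i=1$, and choose $M$ with $M_{ii}<M_{ij}$ for $i\neq j$. Let $B_j$ be a closed ball around $G_j/\int G_j$ in $\{f\in C(\T):\int f=1\}$. If the radius is small, there is $\kappa>0$ such that every $f\in B_j$ satisfies
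\[
f\geq\kappa,\qquad\iint f\psi_i^2\geq\iint f\psi_j^2+\kappa\quad\text{for }i\neq j.
\]
In particular the balls are disjoint. Since $k(0)>0$, for $f\in B_j$ there is a unique $b>0$ such that $\Lc-bf$ has principal eigenvalue $0$. Let $\phi$ be the eigenfunction, and set $\mathcal T(f):=\rho_\phi/\int\rho_\phi$. The map $\mathcal T$ is continuous and compact.

Let $\tau\to0$, with $f\in B_j$ arbitrary. Lemma \ref{l:quad}(b) gives $b\leq C\tau$. Normalize $\phi$ by $S=1$ in \eqref{tail}. Along a subsequence, $b/\tau\to\tilde b$, $f$ converges weakly-$*$ to some $\tilde f$, and $\phi(x,y_i+y)$ converges to a decaying solution of $(\Delta+V_i)v=0$. This solution is $a_i\psi_i$, and the $a_i$ are not all zero. Lemma \ref{l:quad} gives
\[
\tilde b\iint\tilde f\psi_j^2\geq1,\qquad a_i^2\Big(\tilde b\iint\tilde f\psi_i^2-1\Big)\leq0\quad\text{for all }i.
\]
So $a_i=0$ for $i\neq j$, and $\mathcal T(f)\to G_j/\int G_j$ uniformly.

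Therefore $\mathcal T(B_j)\subset B_j$ for small $\tau$, and $\mathcal T$ has a fixed point $f_j\in B_j$. The multiple of $\phi$ with $\rho_\phi=bf_j$ is a steady state. These $N$ steady states are distinct.
\end{proof}

\section{Consequences for the biological model}\label{s:bio}

By \eqref{mix}, the trait distribution at any place is a mixture of Gaussians of variance $1/A$. Their centers are weighted averages of the optimal traits met by the ancestors, with a memory of length $1/(2A)$. By \eqref{kbounds}, a periodic gradient never speeds up the invasion, and
\[
2\sqrt{1-A-A^2\omega^2}\leq c^*\leq2\sqrt{1-A}
\]
as long as the left-hand side is positive. For small amplitudes the loss of speed is therefore $O(\ep^2)$, whatever the period.

Under \eqref{H}, all fronts leave the same population behind them. In the large gradients of Section \ref{s:large}, the population instead splits into several groups of traits, which use space differently. These groups can exclude one another, or compete cyclically and never reach an equilibrium. The sharp amplitude at which this first becomes possible remains open.

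\begin{thebibliography}{99}

\bibitem{AC} M. Alfaro and R. Carles. Replicator-mutator equations with quadratic fitness. {\it Proc. Amer. Math. Soc.} 145 (2017).

\bibitem{ACR} M. Alfaro, J. Coville and G. Raoul. Travelling waves in a nonlocal reaction-diffusion equation as a model for a population structured by a space variable and a phenotypic trait. {\it Comm. Partial Differential Equations} 38 (2013).

\bibitem{AG} M. Alfaro and Q. Griette. Pulsating fronts for Fisher--KPP systems with mutations as models in evolutionary epidemiology. {\it Nonlinear Anal. Real World Appl.} 42 (2018).

\bibitem{AP} M. Alfaro and G. Peltier. Populations facing a nonlinear environmental gradient: steady states and pulsating fronts. arXiv:2101.08078.

\bibitem{BLP} A. Bensoussan, J.-L. Lions and G. Papanicolaou. {\it Asymptotic Analysis for Periodic Structures}. North-Holland, 1978.

\bibitem{BJS} H. Berestycki, T. Jin and L. Silvestre. Propagation in a non local reaction diffusion equation with spatial and genetic trait structure. {\it Nonlinearity} 29 (2016).

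\bibitem{Bou} N. Boutillon. Qualitative properties of the spreading speed of a population structured in space and in phenotype. Preprint.

\bibitem{BR} N. Boutillon and L. Rossi. Reaction-diffusion model for a population structured in phenotype and space. I. Criterion for persistence. arXiv:2409.20118.

\bibitem{CHMT} V. Calvez, B. Henry, S. M\'el\'eard and V. C. Tran. Dynamics of lineages in adaptation to a gradual environmental change. {\it Ann. H. Lebesgue} 5 (2022).

\bibitem{Gir} L. Girardin. Two components is too simple: an example of oscillatory Fisher--KPP system with three components. arXiv:1812.05336.

\bibitem{GN} L. Girardin and G. Nadin. Planar pulsating traveling wave solutions of non-cooperative Fisher--KPP systems in space-time periodic media. arXiv:2506.22003.

\bibitem{Ham} F. Hamel. Qualitative properties of monostable pulsating fronts: exponential decay and monotonicity. {\it J. Math. Pures Appl.} 89 (2008).

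\bibitem{HR} F. Hamel and L. Roques. Uniqueness and stability properties of monostable pulsating fronts. {\it J. Eur. Math. Soc.} 13 (2011).

\bibitem{Hol} C. J. Holland. A minimum principle for the principal eigenvalue for second-order linear elliptic equations with natural boundary conditions. {\it Comm. Pure Appl. Math.} 31 (1978).

\bibitem{ML} R. M. May and W. J. Leonard. Nonlinear aspects of competition between three species. {\it SIAM J. Appl. Math.} 29 (1975).

\bibitem{Pin} R. G. Pinsky. Second order elliptic operators with periodic coefficients: criticality theory, perturbations, and positive harmonic functions. {\it J. Funct. Anal.} 129 (1995).

\bibitem{Pol} P. Pol\'a\v cik. High-dimensional $\omega$-limit sets and chaos in scalar parabolic equations. {\it J. Differential Equations} 119 (1995).

\end{thebibliography}
\end{document}
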